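\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{extension-result}{Theorem~\ref{Thm:Extension}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Col}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Part}{\mathcal P}
\DeclareMathOperator{\Prob}{Prob}

\title[Homomorphisms to FEP subshifts over amenable groups]{Homomorphisms to subshifts with the finite extension property over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable amenable group. We prove that every aperiodic $G$-subshift admits a homomorphism to every nonempty $G$-subshift $Y$ with the finite extension property (FEP). Bland and McGoff proved this for groups whose finitely generated subgroups have polynomial growth. More generally, we show that a homomorphism from a subsystem to $Y$ extends to the whole system whenever the remaining points are aperiodic, and that this extension property characterizes the FEP. As consequences we obtain an embedding theorem of Krieger type over all countably infinite amenable groups, and the density of periodic points in FEP subshifts over residually finite amenable groups. The extension theorem also holds for amenable actions of arbitrary countable groups, and for all subshifts over free groups of finite rank.
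\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be subshifts over a countable group $G$. A homomorphism from $X$ to $Y$ is a continuous map that commutes with the shift. When $Y$ has no fixed point, it can be hard to find even one such map, and this difficulty has been an obstacle to extending Krieger's Embedding Theorem \cite{krieger} beyond $G=\mathbb Z$. Lightwood's embedding theorem for $\mathbb Z^d$ \cite{lightwood_1} assumes that a homomorphism is given, and in \cite{lightwood_2} he constructed one for $d=2$ when $X$ is aperiodic and $Y$ is a square-filling mixing shift of finite type (SFT). The same assumption appears in the following theorem, where $h$ denotes topological entropy.

\begin{theorem}[Bland \cite{bland}] \label{Thm:Bland}
Suppose $G$ is a countable amenable group with the comparison property, $X$ is a nonempty aperiodic $G$-subshift, and $Y$ is a strongly irreducible $G$-SFT with no global period. If $h(X)<h(Y)$ and some homomorphism $X\to Y$ exists, then $X$ embeds into $Y$.
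\end{theorem}

Glasner and Liu \cite[Theorem~A]{glasner_liu} recently proved that every countably infinite amenable group has the comparison property. So the one hypothesis of Theorem~\ref{Thm:Bland} that still needs to be supplied is the homomorphism. For targets with the finite extension property of Brice\~no, McGoff and Pavlov \cite{briceno_mcgoff_pavlov}, the best result we know of is the following.

\begin{theorem}[Bland and McGoff {\cite[Theorem~1.4]{bland_mcgoff}}] \label{Thm:BM}
Suppose all finitely generated subgroups of the countable group $G$ have polynomial growth. Then every aperiodic $G$-subshift admits a homomorphism to every nonempty $G$-subshift with the finite extension property.
\end{theorem}

By Gromov's theorem, these are the locally virtually nilpotent groups. Our main result replaces the growth hypothesis by amenability. Definitions are collected in Section~\ref{Sect:Background}.

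\begin{theorem} \label{Thm:Main}
Let $G$ be a countable amenable group. If $X$ is an aperiodic $G$-subshift and $Y$ is a nonempty $G$-subshift with the finite extension property, then there is a homomorphism $\phi:X\to Y$.
\end{theorem}

This covers, for example, all solvable groups and all groups of intermediate growth. Together with Theorem~\ref{Thm:Bland} and \cite{glasner_liu}, it gives an embedding theorem in which nothing beyond amenability is asked of the infinite group $G$.

\begin{corollary} \label{Cor:Embedding}
Let $G$ be a countably infinite amenable group, let $X$ be a nonempty aperiodic $G$-subshift, and let $Y$ be a nonempty $G$-subshift with the finite extension property and no global period. Then $X$ is conjugate to a proper subshift of $Y$ if and only if $h(X)<h(Y)$.
\end{corollary}

Theorem~\ref{Thm:Main} is the case $X_0=\varnothing$ of the following extension theorem. Only the action on $X$ has to be amenable, which is automatic when $G$ is amenable.

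\begin{theorem} \label{Thm:Extension}
Let $G$ be a countable group, let $X$ be a $G$-subshift on which $G$ acts amenably, and let $Y$ be a nonempty $G$-subshift with the finite extension property. Let $X_0\subset X$ be a subshift, possibly empty, such that every point of $X\setminus X_0$ is aperiodic. Then every homomorphism $X_0\to Y$ extends to a homomorphism $X\to Y$.
\end{theorem}

In this form of the result, the hypothesis on $Y$ cannot be weakened.

\begin{corollary} \label{Cor:Characterization}
For a nonempty subshift $Y$ over a countable amenable group, the following are equivalent:
\begin{itemize}
\item[(i)] $Y$ has the finite extension property;
\item[(ii)] whenever $X_0\subset X$ are subshifts and every point of $X\setminus X_0$ is aperiodic, every homomorphism $X_0\to Y$ extends to $X$.
\end{itemize}
\end{corollary}

Condition (ii) is an aperiodic counterpart of Meyerovitch's map extension property \cite{meyerovitch} and of the contractibility of Poirier and Salo \cite{poirier_salo}. Contractible SFTs have the FEP over every group \cite{poirier_salo}, so our results apply to them. Poirier and Salo also proved that FEP subshifts have dense periodic points over infinite, finitely generated, residually finite groups of finite periodic asymptotic dimension. For amenable groups, our construction removes the dimension hypothesis.

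\begin{corollary} \label{Cor:Periodic}
Let $G$ be a countable residually finite amenable group, and let $Y$ be a $G$-subshift with the finite extension property. Then the points with finite orbit are dense in $Y$.
\end{corollary}

Amenability is not necessary for the conclusion of Theorem~\ref{Thm:Extension}, as a separate and shorter argument shows. Recall that every subshift with the FEP is a strongly irreducible SFT \cite[Proposition~3.2]{bland_mcgoff}.

\begin{theorem} \label{Thm:Free}
Let $G$ be a free group of finite rank, and let $Y$ be a nonempty strongly irreducible $G$-SFT. Then the conclusion of Theorem~\ref{Thm:Extension} holds for all $G$-subshifts $X_0\subset X$ such that every point of $X\setminus X_0$ is aperiodic.
\end{theorem}

We do not know whether Theorem~\ref{Thm:Main} holds for every countable group. In particular, our arguments do not settle the case of a product of two nonabelian free groups.

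Let us describe the proof of Theorem~\ref{Thm:Extension}. As in \cite{bland_mcgoff}, we apply the FEP to bounded pieces of the group in finitely many stages. There, the doubling property bounds the number of tiles that meet near a point, and hence the number of stages. No such bound is available for a general amenable group. Instead, we start with an arbitrary configuration and follow its set of defects. A continuous version of the Beck--Fiala rounding theorem \cite{beck_fiala} lets us reduce the defects until each member of a prescribed family of bounded sets contains at most $Ct^2$ of them, where $t$ is the multiplicity of the family. The sizes of the sets do not enter this bound. The key step, Proposition~\ref{Prop:Cover}, gives a family of multiplicity $e^{\varepsilon r}$ such that every ball of a given large radius $r$ is covered by $e^{\varepsilon r}$ of its members. After the reduction, the defect set therefore looks like a set of very slow growth at scale $r$, however fast $G$ grows. Such a set can be removed by halving it repeatedly.

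Several ingredients are familiar. Running a greedy procedure along the classes of a continuous coloring is standard; see \cite{bernshteyn}. Slow growth is used to make a local procedure terminate in \cite{downarowicz_zhang}. Clopen matching theorems for amenable groups and amenable groupoids, related in spirit to our rounding lemma, were obtained in \cite{glasner_liu,elek_timar}. We use \cite{glasner_liu} only in Corollary~\ref{Cor:Embedding}. The proof of Theorem~\ref{Thm:Free} is an instance of local mending in the sense of \cite{mending}.

Section~\ref{Sect:Background} fixes notation. Section~\ref{Sect:Lemmas} contains the rounding and covering results, which do not involve $Y$. We prove Theorem~\ref{Thm:Extension} in Section~\ref{Sect:Proof}, the corollaries in Section~\ref{Sect:Cor}, and Theorem~\ref{Thm:Free} in Section~\ref{Sect:Free}.

\section{Background and notation} \label{Sect:Background}

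\subsection{Symbolic dynamics}

Throughout, $G$ is a countable group with identity $e$, and its elements are also called \emph{sites}. For a finite alphabet $\A$, the group acts on $\A^G$ by $\sigma^gx(h)=x(g^{-1}h)$. A \emph{subshift} is a closed invariant subset of $\A^G$. We write $x(F)$ for the restriction of $x$ to $F\subset G$, and $\Lang(Y)$ for the set of all patterns $y(F)$ with $y\in Y$ and $F\subset G$. The shape $F$ may be infinite.

A point $x$ is \emph{aperiodic} if $\sigma^gx\neq x$ for all $g\neq e$, and a subshift is aperiodic if all its points are. A \emph{global period} of $Y$ is an element $g\neq e$ that fixes every point of $Y$. By the Curtis--Hedlund--Lyndon theorem, every homomorphism $\phi$ of subshifts is a sliding block code: for some finite set $S$, the symbol $\phi(x)(g)$ is obtained from $x(gS)$ by a rule that does not depend on $g$. An \emph{embedding} is an injective homomorphism.

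Let $Y\subset\A^G$ be a subshift, and let $K\subset G$ be a finite symmetric set containing $e$. For $w\in\A^G$, the set of \emph{defects} of $w$ is
\[
D(w)=\{g\in G : w(gK)\notin\Lang(Y)\}.
\]
The subshift $Y$ is an \emph{SFT} if, for some $K$, every $w$ without defects lies in $Y$. It is \emph{strongly irreducible} if, for some $K$, any two patterns in $\Lang(Y)$ whose shapes $E,F$ satisfy $EK\cap F=\varnothing$ extend to a common point of $Y$.

\begin{definition} \label{Def:FEP}
A nonempty subshift $Y\subset \A^G$ has the \emph{finite extension property} if there is a set $K$ as above such that every $w\in\A^G$ agrees with some point of $Y$ on $G\setminus D(w)$.
\end{definition}

\begin{remark}
The definition in \cite{bland_mcgoff} asks for a finite set $K_0\ni e$ and forbidden patterns $\mathcal F\subset\A^{K_0}$ defining $Y$, with the following property: if a pattern on $FK_0$ has no forbidden pattern at any site of $F$, then its restriction to $F$ is in $\Lang(Y)$. This is equivalent to Definition~\ref{Def:FEP}. In one direction take $K=K_0\cup K_0^{-1}$ and $F=G\setminus D(w)$. In the other take $K_0=K$ and $\mathcal F=\A^K\setminus\Lang(Y)$.
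\end{remark}

\subsection{Amenable actions}

Give the set $\Prob(G)$ of probability measures on $G$ the $\ell^1$ norm and the action of $G$ by left translation. The action on a subshift $X$ is \emph{amenable} if for every finite $B\subset G$ and $\delta>0$ there is a continuous map $m:X\to\Prob(G)$ such that
\begin{equation} \label{Eqn:Amenable}
\|m(\sigma^bx)-b\,m(x)\|_1<\delta \qquad (x\in X,\ b\in B);
\end{equation}
see \cite[Section~4.3]{brown_ozawa}. If $G$ is amenable, one can take $m$ to be constant, equal to the uniform measure on a F{\o}lner set.

\subsection{Local constructions} \label{Sect:Local}

Fix finite symmetric sets $e\in B_1\subset B_2\subset\cdots$ with union $G$. Let $\Col_n$ be the subshift of all colorings $c:G\to\{1,\dots,|B_n|\}$ such that $c(g)\neq c(h)$ whenever $g^{-1}h\in B_n\setminus\{e\}$. There are more colors than any site has neighbors, so every partial coloring that obeys this rule extends to a point of $\Col_n$. Given a subshift $X$, put
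\[
\Col=\prod_{n\geq1}\Col_n, \qquad \Omega=X\times\Col,
\]
with the diagonal action. We first build our maps on $\Omega$, and dispose of the colorings in Section~\ref{Sect:RemoveColors}.

A \emph{local function} on $G$ is a function of the form $g\mapsto f(g^{-1}\omega)$, where $\omega\in\Omega$ is a parameter and $f$ is a locally constant function on $\Omega$. By compactness, it takes finitely many values. Local functions with values in $\A$ are the same thing as continuous equivariant maps $\Omega\to\A^G$. A subset of $G$ is local if its indicator function is. We suppress $\omega$ from the notation. All assertions about local objects are made for every $\omega$, with constants independent of $\omega$.

An \emph{index set} is a set $I=G\times\{1,\dots,n\}$, and the \emph{anchor} of the index $(g,j)$ is $g$. A local function on $I$ is an $n$-tuple of local functions on $G$. A \emph{local family} is a family $\M=(M_i)_{i\in I}$ of finite subsets of $G$ such that $(g,j)\mapsto g^{-1}M_{(g,j)}$ is a local function. In particular, there is a finite set $B$ with $M_{(g,j)}\subset gB$ for all $(g,j)$. Members are counted with repetition, and empty members are ignored. The \emph{multiplicity} of $\M$ is the largest number of members containing one site. A \emph{local partition} of a set is a local family that partitions it.

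If $B$ is finite, then anything computed at $g$ from the values of finitely many local functions on $gB$, by a rule independent of $g$, is again local. We use this in two ways.

\emph{Choices.} Suppose that for each index we must make a choice that concerns only local data in $gB$, where $g$ is the anchor. After translating by $g^{-1}$ there are finitely many possible situations, and we fix one choice for each. The outcome is local. All choices below are made in this way.

\emph{Sweeps.} Given a finite set $B$, take $n$ with $BB^{-1}\subset B_n$, and give the index $(g,j)$ the color $(c_n(g),j)$, where $c_n$ is the coordinate of $\omega$ in $\Col_n$. There are finitely many colors, and distinct indices of the same color have disjoint sets $gB$. Suppose each index carries a task that reads and changes data only in $gB$. To \emph{sweep} through the indices is to go through the colors in order, performing all tasks of one color at once. The result of a sweep is local.

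\section{Preliminary rounding and covering results} \label{Sect:Lemmas}

In this section we assume that $G$ acts amenably on $X$. We say that a set $T$ \emph{splits} a set $F$ if $T$ meets $F$ but does not contain it. Amenability enters only through the following standard lemma.

\begin{lemma} \label{Lemma:Windows}
Let $B\ni e$ be finite and let $\delta>0$. There are an integer $N\geq1$ and a local family, whose members we call windows, such that every site lies in exactly $N$ windows and every set $gB$ is split by at most $\delta N$ windows.
\end{lemma}

\begin{proof}
Choose $m$ satisfying \eqref{Eqn:Amenable} for $B^{-1}$ and $\delta/(2|B|)$. Since $X$ is compact and zero-dimensional, we may approximate $m$ uniformly by a locally constant map whose values are finitely supported measures with weights in $\frac1N\mathbb Z$, for some $N$. We may thus assume that $m$ has this form and satisfies \eqref{Eqn:Amenable} for $B^{-1}$ and $\delta/|B|$. Put $\mu_g=g\,m(\sigma^{g^{-1}}x)$. Then $\|\mu_{gb}-\mu_g\|_1\leq\delta/|B|$ for $b\in B$. Define
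\[
T_{(h,j)}=\{g\in G:\mu_g(h)\geq j/N\}\qquad (h\in G,\ 1\leq j\leq N).
\]
This is a local family, and each site lies in exactly $N$ members. The number of members that contain exactly one of $g$ and $gb$ is $N\|\mu_{gb}-\mu_g\|_1$. A member that splits $gB$ has this property for some $b\in B$.
\end{proof}

Note that at most $(1+\delta)N$ windows meet $gB$, and at least $(1-\delta)N$ contain it. By repeating windows we may replace $N$ by any multiple.

Let $I$ and $J$ be index sets. A real matrix $a=(a_{ji})_{j\in J,\,i\in I}$ is \emph{local} if there is a finite set $B\ni e$ such that the row anchored at $g$ vanishes outside the columns anchored in $gB$, and each function $g\mapsto a_{(g,j),(gb,i)}$ is local. The next lemma adapts the linear algebra argument of Beck and Fiala \cite{beck_fiala}. It is essential for us that the error does not depend on $B$.

\begin{lemma} \label{Lemma:Rounding}
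Let $a$ be a local matrix with entries in $[-1,1]$ and at most $t$ nonzero entries in each column. For every local $p:I\to[0,1]$ there is a local $z:I\to\{0,1\}$ such that $z_i=p_i$ whenever $p_i\in\{0,1\}$, and
\[
\Bigl|\sum_{i\in I}a_{ji}(z_i-p_i)\Bigr|\leq t(t+1) \qquad (j\in J).
\]
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$, take $z_i=\lfloor p_i\rfloor$. Let $t\geq1$, let $B$ be as in the definition of a local matrix, and take windows for $B$ with $\delta=1$. Call $i\in I$ \emph{fractional} if its current value lies strictly between $0$ and $1$.

Sweep through the windows, doing the following in each window $T$. As long as the columns of the fractional indices anchored in $T$ are linearly dependent, change their values along a linear dependence until one of them reaches $0$ or $1$, keeping all values in $[0,1]$. This stops after at most $|T|\,n$ steps, where $I=G\times\{1,\dots,n\}$. The sweep produces a local $p':I\to[0,1]$ with $ap'=ap$, and it never changes a value in $\{0,1\}$. Since the set of fractional indices only shrinks, for every window $T$ the set $I_T$ of indices anchored in $T$ that are fractional for $p'$ has linearly independent columns.

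These columns have a nonzero minor of full size. Hence we can choose an injection $\pi_T:I_T\to J$ with $a_{\pi_T(i),i}\neq0$ for all $i\in I_T$. A fractional index $i$ belongs to $I_T$ for $N$ windows, and its column has at most $t$ nonzero entries. So we can choose a row $\pi(i)$ such that $\pi_T(i)=\pi(i)$ for at least $N/t$ windows. On the other hand, a row $j$ anchored at $g$ is in the range of $\pi_T$ only if $T$ meets $gB$. There are at most $2N$ such windows, and each $\pi_T$ is injective. Therefore $|\pi^{-1}(j)|\leq2t$.

Let $a'$ be obtained from $a$ by replacing with zeros the columns of the indices that are not fractional for $p'$, and also the entries in positions $(\pi(i),i)$. This local matrix has at most $t-1$ nonzero entries in each column. Let $z$ be given by the inductive hypothesis for $a'$ and $p'$. Then
\[
\sum_i a_{ji}(z_i-p_i)=\sum_i a'_{ji}(z_i-p'_i)+\sum_{i\in\pi^{-1}(j)}a_{ji}(z_i-p'_i),
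\]
and the right side has absolute value at most $(t-1)t+2t=t(t+1)$.
\end{proof}

Fix a finite symmetric set $K\ni e$. For a partition $\Part$ of a subset of $G$, let
\[
\partial\Part=\{g\in G: gK \text{ meets at least two members of }\Part\}.
\]
We now find partitions whose boundary is small in every member of a given family.

\begin{lemma} \label{Lemma:Cut}
For every $\eta>0$ there is a constant $C_0$ with the following property. For every local family $\M$ of multiplicity at most $t$, there is a local partition $\Part$ of $G$ such that
\[
|M\cap\partial\Part|\leq\eta|M|+C_0t^2\qquad(M\in\M).
\]
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $\exp(-\lambda/2)\leq\eta/2$, and then $\delta\in(0,1/2)$ with $\lambda\delta\leq\eta/2$. Take windows for $K$ and $\delta$, with $N\geq\lambda$. Let $s\geq1$ be an integer bounding all the sizes $|TK|$. Color the windows, as in a sweep, with $q$ colors so that the sets $TK$ are disjoint for distinct windows of one color. None of these choices depends on $\M$.

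Attach a variable $z_T\in[0,1]$ to each window, and set
\[
\beta_g(z)=\prod_{T\supset gK}(1-z_T)+\sum_{T\text{ splits }gK}z_T .
\]
If $z_T=\lambda/N$ for all $T$, then $\beta_g(z)\leq\exp(-\lambda/2)+\lambda\delta\leq\eta$.

Starting from these values, we round the variables one color at a time. The variable $z_T$ occurs in $\beta_g$ only if $g\in TK$. Thus $\beta_g$ involves at most one variable of the current color, and with the other variables held fixed it is an affine function of that variable with slope in $[-1,1]$. It follows that the sums $\sum_{g\in M}\beta_g$, for $M\in\M$, are affine functions of the variables of the current color. Their coefficients form a local matrix, if we use zero columns for the other colors. Its entries have absolute value at most $s$. The column of $T$ has at most $st$ nonzero entries, because at most $st$ members of $\M$ meet $TK$. By Lemma~\ref{Lemma:Rounding}, we can round the variables of the current color to $0$ or $1$ while changing each sum by at most $s\cdot st(st+1)\leq2s^3t^2$. After all $q$ colors we have a local $\{0,1\}$-valued $z$ with
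\begin{equation} \label{Eqn:Beta}
\sum_{g\in M}\beta_g(z)\leq\eta|M|+2qs^3t^2\qquad(M\in\M).
\end{equation}

Call $T$ \emph{selected} if $z_T=1$. Assign each site to the selected window of least color that contains it, if there is one. Let $\Part$ consist of the sets of sites assigned to a common window, together with the remaining sites as singletons. If $\beta_g(z)=0$, then some selected window contains $gK$ and none splits it, so $gK$ lies in one member of $\Part$. As $\beta_g(z)$ is a nonnegative integer, we get $\beta_g(z)\geq1$ on $\partial\Part$. The lemma follows from \eqref{Eqn:Beta}, with $C_0=2qs^3$.
\end{proof}

The next proposition takes the place of the doubling property. It does not ask that a translate of $B$ be contained in one member of the family, nor that it meet few members. It asks only that few members suffice to cover it.

\begin{prop} \label{Prop:Cover}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. For every nonempty finite $B\subset G$ there are an integer $t\leq C_\varepsilon|B|^\varepsilon$ and a local family $\M$ of multiplicity at most $t$ such that every set $gB$ is covered by at most $t$ members of $\M$.
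\end{prop}

\begin{proof}
Fix an integer $L\geq2^{2/\varepsilon}$. Consider the bipartite graph whose left and right vertex sets are copies of $G$ and whose edges are the pairs $(g,gb)$ with $g\in G$ and $b\in B$. Local sets of edges and local families of finite sets of edges are defined as in Section~\ref{Sect:Local}, with $G$ acting on both endpoints by left translation.

\smallskip\noindent
\textbf{Claim.} \emph{Let $p,q\geq0$ be integers, and let $E$ be a local set of edges in which left degrees are at most $L^p$ and right degrees are at most $L^q$. Then $E$ has a local partition into finite blocks such that every vertex is incident to at most $5L\cdot2^{p+q}-4L$ blocks.}
\smallskip

We prove the claim by induction on $p+q$. If $p=0$, group the edges by their right endpoints. Every vertex is then incident to at most one block. If $q=0$, group them by their left endpoints.

Now let $p,q\geq1$. Take windows for $B^{-1}\cup\{e\}$ with $\delta=1$. An edge \emph{belongs to} a window if its left endpoint lies in that window. Each edge belongs to exactly $N$ windows. The edges at a given left vertex belong to at most $N$ windows in total. The edges at a right vertex $v$ belong only to windows that meet $vB^{-1}$, and there are at most $2N$ of these.

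Call a nonempty finite set of edges \emph{thick} if each left vertex incident to it has degree at least $L^{p-1}/4$ in it, and each right vertex incident to it has degree at least $L^{q-1}/4$ in it. A finite union of thick sets is thick. Sweep through the windows. In the window $T$, consider the edges of $E$ that belong to $T$ and have not yet been removed. Remove the union of all thick sets of such edges, and make it a block if it is nonempty. These blocks are disjoint and thick, so by the degree bounds each vertex is incident to at most $4L$ of them.

Let $E'$ be the set of edges remaining after the sweep, and let $E'_T$ consist of those that belong to $T$. No subset of $E'_T$ is thick. So if $E'_T$ is nonempty, some vertex incident to it has degree below its threshold. Put the edges of $E'_T$ at that vertex into a set $E^1_T$ if it is a left vertex, and into a set $E^2_T$ if it is a right vertex. Delete these edges and repeat. This gives a decomposition $E'_T=E^1_T\sqcup E^2_T$ in which left degrees in $E^1_T$ are less than $L^{p-1}/4$ and right degrees in $E^2_T$ are less than $L^{q-1}/4$.

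We combine these decompositions by a majority vote. Let $E^1$ be the set of edges of $E'$ that lie in $E^1_T$ for at least $N/2$ windows $T$, and let $E^2=E'\setminus E^1$. Both sets are local, and each edge of $E^2$ lies in $E^2_T$ for more than $N/2$ windows. Counting pairs consisting of an edge and a window, we find for every left vertex $g$ and every right vertex $v$ that
\[
\frac N2\deg_{E^1}(g)\leq N\,\frac{L^{p-1}}4,
\qquad
\frac N2\deg_{E^2}(v)\leq 2N\,\frac{L^{q-1}}4 .
\]
Thus the inductive hypothesis applies to $E^1$ with exponents $(p-1,q)$, and to $E^2$ with exponents $(p,q-1)$. Altogether, each vertex is incident to at most
\[
4L+2\bigl(5L\cdot2^{p+q-1}-4L\bigr)=5L\cdot2^{p+q}-4L
\]
blocks. This proves the claim.

Apply the claim to the set of all edges, with $p=q=\lceil\log_L|B|\rceil$, and put
\[
t=5L\cdot4^{p}\leq20L\,|B|^{2\log_L2}\leq20L\,|B|^\varepsilon .
\]
Let $\M$ consist of the sets of right endpoints of the blocks. The bound at right vertices says that $\M$ has multiplicity at most $t$. The members that come from the blocks incident to the left vertex $g$ cover $gB$, and there are at most $t$ of them.
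\end{proof}

\section{Proof of Theorem \ref{Thm:Extension}} \label{Sect:Proof}

We recall the statement to be proved.

\begin{extension-result}
Let $G$ be a countable group, let $X$ be a $G$-subshift on which $G$ acts amenably, and let $Y$ be a nonempty $G$-subshift with the finite extension property. Let $X_0\subset X$ be a subshift, possibly empty, such that every point of $X\setminus X_0$ is aperiodic. Then every homomorphism $X_0\to Y$ extends to a homomorphism $X\to Y$.
\end{extension-result}

Let $Y\subset\A^G$, let $K$ be as in Definition~\ref{Def:FEP}, and put $\kappa=|K|$. Fix
\[
\eta=\frac1{4\kappa^3},
\]
and let $C_0$ be the constant of Lemma~\ref{Lemma:Cut} for $K$ and $\eta$. Most of the work goes into the following statement, which does not involve aperiodicity.

\begin{prop} \label{Prop:Correction}
For every homomorphism $w:X\to\A^G$ there are a finite symmetric set $R\ni e$ and a continuous equivariant map $\psi:X\times\Col\to Y$ such that
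\[
\psi(x,c)(g)=w(x)(g)\qquad\text{whenever } g\notin D(w(x))R .
\]
\end{prop}

\subsection{Repairing a configuration}

The FEP is used only in the next lemma.

\begin{lemma} \label{Lemma:Repair}
Let $w:G\to\A$ be local, and let $\Part$ be a local partition of $D(w)$. There is a local $w':G\to\A$ that agrees with $w$ off $D(w)$ and satisfies $D(w')\subset\partial\Part$.
\end{lemma}

\begin{proof}
For each $P\in\Part$, use the FEP to choose a pattern $u_P\in\Lang(Y)$ of shape $PK^2$ that agrees with $w$ on $PK^2\setminus D(w)$. Let $w'$ equal $u_P$ on each $P$ and equal $w$ off $D(w)$.

Let $g\notin\partial\Part$. If $gK$ meets no member of $\Part$, then $g\notin D(w)$ and $w'(gK)=w(gK)\in\Lang(Y)$. If $gK$ meets exactly one member $P$, then $gK\subset PK^2$ and $w'(gK)=u_P(gK)\in\Lang(Y)$. In both cases $g\notin D(w')$.
\end{proof}

We call the passage from $w$ to $w'$ a \emph{repair}. Note that $D(w')\subset D(w)K$. If $\Part$ is a local partition of all of $G$, we may repair using its restriction to $D(w)$, and then
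\begin{equation} \label{Eqn:Spread}
D(w')\subset D(w)K\cap\partial\Part .
\end{equation}

\subsection{Two ways to reduce the defects}

The first reduction leaves few defects in each member of a given family. The number of repairs depends on the sizes of the members, but the final bound does not.

\begin{lemma} \label{Lemma:Thin}
Let $w:G\to\A$ be local, and let $\M$ be a local family of multiplicity at most $t$, where $t\geq1$. Finitely many repairs turn $w$ into a local $w'$ with
\[
|D(w')\cap M|\leq(2C_0+1)t^2\qquad(M\in\M).
\]
\end{lemma}

\begin{proof}
Choose $k$ such that $|M|\leq2^k$ for all $M\in\M$. We make $k$ repairs. Let $D_j$ be the defect set after $j$ of them, and put
\[
a_j=\sup_{M\in\M}|D_j\cap MK^{k-j}|.
\]
For the $j$th repair, apply Lemma~\ref{Lemma:Cut} to the local family of sets $D_{j-1}K\cap MK^{k-j}$, where $M\in\M$, and use the resulting partition. This family has multiplicity at most $t\kappa^{k-j}$. Each of its members has at most $\kappa\,|D_{j-1}\cap MK^{k-j+1}|\leq\kappa a_{j-1}$ elements. By \eqref{Eqn:Spread},
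\[
a_j\leq\eta\kappa\,a_{j-1}+C_0t^2\kappa^{2(k-j)} .
\]
Put $\alpha_j=\kappa^{-2(k-j)}a_j$. Since $\eta\kappa^3\leq1/2$, we obtain $\alpha_j\leq\alpha_{j-1}/2+C_0t^2$. Also $\alpha_0\leq\kappa^{-2k}\cdot2^k\kappa^k\leq2^k$. Hence $a_k=\alpha_k\leq1+2C_0t^2$.
\end{proof}

The second reduction halves the number of defects, up to moving them a bounded distance.

\begin{lemma} \label{Lemma:Halve}
There is an integer $\rho\geq1$ with the following property. Every local $w:G\to\A$ has a repair $w'$ such that
\[
|D(w')\cap F|\leq\tfrac12\,|D(w)\cap FK^\rho|\qquad\text{for all finite }F\subset G .
\]
\end{lemma}

\begin{proof}
Fix an integer $n\geq4C_0\kappa^2$ and let $\rho=8n+1$. Let $d(g,h)$ be the least $r\geq0$ with $g^{-1}h\in K^r$, or $\infty$ if there is none. Make $D=D(w)$ into a graph by joining sites at distance at most $2$. Call a component \emph{small} if it has fewer than $n$ sites, and let $D^*$ be the union of the other components. The set $D^*$ is local. The small components form a local family: anchor each at its site of least color, for a coloring that separates sites at distance at most $2n$.

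By a sweep, choose a maximal subset $Z\subset D^*$ whose points are at distance greater than $4n$ from each other. Assign each site of $D^*$ to a nearest point of $Z$. This gives a local partition of $D^*$ into cells, each of diameter at most $8n$. Every $z\in Z$ lies in a connected subset of $D^*$ with $n$ sites. These sites are at distance less than $2n$ from $z$, so they are all assigned to $z$. Thus every cell $Q$ has $|Q|\geq n$.

The sets $QK$ form a local family of multiplicity at most $\kappa$. Let $\Part$ be the partition of $G$ that Lemma~\ref{Lemma:Cut} gives for this family. Repair $w$ using the partition of $D$ into the small components and the sets $P\cap D^*$, for $P\in\Part$.

If $g\in D(w')$, then $gK$ contains two sites from different members of this partition. These two sites are adjacent, so they lie in the same component, and that component is not small. Hence $g\in\partial\Part$, and $g\in QK$ for some cell $Q$. For every cell we therefore have
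\[
|D(w')\cap QK|\leq\eta\kappa|Q|+C_0\kappa^2\leq\tfrac12|Q| .
\]
Now sum over the cells $Q$ for which $QK$ meets $F$. The sets $QK$ in question cover $D(w')\cap F$, and the cells themselves are disjoint subsets of $D\cap FK^\rho$.
\end{proof}

\subsection{Removing all defects}

\begin{proof}[Proof of Proposition~\ref{Prop:Correction}]
Regard $w$ as a local function. Let $\rho$ be as in Lemma~\ref{Lemma:Halve}, and choose $\varepsilon>0$ so that $\kappa^{3\varepsilon\rho}<2$. Then choose $k$ so large that
\begin{equation} \label{Eqn:Choice}
(2C_0+1)\,C_\varepsilon^3\,\kappa^{3\varepsilon\rho k}<2^k .
\end{equation}
Apply Proposition~\ref{Prop:Cover} to $B=K^{\rho k}$. We obtain an integer $t\leq C_\varepsilon\kappa^{\varepsilon\rho k}$ and a local family $\M$ of multiplicity at most $t$ such that each $gB$ is covered by at most $t$ members. By Lemma~\ref{Lemma:Thin} and \eqref{Eqn:Choice}, finitely many repairs turn $w$ into a local $w_0$ with
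\[
|D(w_0)\cap gK^{\rho k}|\leq(2C_0+1)t^3<2^k\qquad(g\in G).
\]
Now apply Lemma~\ref{Lemma:Halve} $k$ times, obtaining $w_1,\dots,w_k$. For every $g\in G$,
\[
|D(w_k)\cap\{g\}|\leq2^{-1}|D(w_{k-1})\cap gK^\rho|\leq\dots\leq2^{-k}|D(w_0)\cap gK^{\rho k}|<1 .
\]
So $w_k$ has no defects, and it lies in $Y$ by Definition~\ref{Def:FEP}. Being local, it defines a continuous equivariant map $\psi:X\times\Col\to Y$.

Let $m$ be the total number of repairs made. Each repair changes only sites that are currently defects, and its new defects lie in the $K$-neighborhood of the old ones. Thus $w_k$ agrees with $w$ outside $D(w)K^m$, and we may take $R=K^m$.
\end{proof}

\subsection{Removing the colorings} \label{Sect:RemoveColors}

We now deduce Theorem~\ref{Thm:Extension}, using only the conclusion of Proposition~\ref{Prop:Correction}. Let $\phi_0:X_0\to Y$ be a homomorphism. By extending its block map arbitrarily, we extend it to a homomorphism $w:X\to\A^G$. (If $X_0$ is empty, let $w$ be constant.) Take $R$ and $\psi$ from Proposition~\ref{Prop:Correction}. By continuity, there are an integer $n$ and a finite set $S\subset G$ such that $\psi(x,c)(g)$ depends only on the restrictions of $x,c_1,\dots,c_n$ to $gS$.

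For $x\in X$, let $E(x)=D(w(x))RS$, and let $V=\{x\in X:e\in E(x)\}$. Then $g\in E(x)$ if and only if $\sigma^{g^{-1}}x\in V$. The set $V$ is clopen. It is disjoint from $X_0$, since $w(x)$ has no defects for $x\in X_0$. Hence all points of $V$ are aperiodic. By compactness, $V$ has a finite clopen partition $V_1,\dots,V_q$ such that $V_j\cap\sigma^bV_j=\varnothing$ for all $j$ and all $b\in B_n\setminus\{e\}$.

For each $i\leq n$ we color $E(x)$ in $q$ steps. At step $j$, every site $g$ with $\sigma^{g^{-1}}x\in V_j$ receives the least positive integer not yet used in $gB_i$. No two sites colored at the same step are neighbors. We thus get a partial coloring that obeys the rule of $\Col_i$ and is a sliding block function of $x$.

Let $c(x)\in\Col$ be any point whose first $n$ coordinates extend these partial colorings, and define
\[
\phi(x)=\psi(x,c(x))\in Y .
\]
If $g\notin D(w(x))R$, then $\phi(x)(g)=w(x)(g)$. Otherwise $gS\subset E(x)$, and $\phi(x)(g)$ is determined by $x$ and the partial colorings on $gS$. So $\phi$ does not depend on the choice of $c(x)$, and it is a sliding block code. For $x\in X_0$ we have $\phi(x)=w(x)=\phi_0(x)$. This proves Theorem~\ref{Thm:Extension}, and with it Theorem~\ref{Thm:Main}. \qed

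\section{Proofs of the corollaries} \label{Sect:Cor}

\begin{proof}[Proof of Corollary~\ref{Cor:Embedding}]
By \cite[Theorem~A]{glasner_liu}, every action of a countably infinite amenable group on a nonempty compact zero-dimensional space has dynamical comparison. This says that $G$ has the comparison property of \cite{downarowicz_zhang}. The subshift $Y$ is a strongly irreducible SFT \cite[Proposition~3.2]{bland_mcgoff}, and Theorem~\ref{Thm:Main} provides a homomorphism $X\to Y$. If $h(X)<h(Y)$, then Theorem~\ref{Thm:Bland} gives an embedding. Its image has entropy $h(X)$, so it is a proper subshift of $Y$. Conversely, every proper subshift of a strongly irreducible SFT over a countable amenable group has strictly smaller entropy \cite[Proposition~3.4]{bland_mcgoff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Characterization}]
Theorem~\ref{Thm:Extension} shows that (i) implies (ii). Assume (ii), and let $Y\subset\A^G$. Every countable group has a nonempty aperiodic subshift $Z$. This is clear for finite groups and is proved in \cite{gao_jackson_seward} for infinite ones. By (ii), the projection $Y\times Z\to Y$ extends to a homomorphism $\phi:\A^G\times Z\to Y$. Let $K\ni e$ be a finite symmetric shape for its block map, and fix $z\in Z$.

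Let $w\in\A^G$ and $g\notin D(w)$. Then $w(gK)=y(gK)$ for some $y\in Y$, and so
\[
\phi(w,z)(g)=\phi(y,z)(g)=y(g)=w(g).
\]
Thus the point $\phi(w,z)\in Y$ agrees with $w$ off $D(w)$, as Definition~\ref{Def:FEP} requires.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Periodic}]
We may assume that $Y\subset\A^G$ is nonempty. Apply Proposition~\ref{Prop:Correction} with $X=\A^G$ and $w$ the identity map. Choose $n$ such that $\psi(x,c)$ does not depend on $c_i$ for $i>n$.

Let $y\in Y$ and let $F\subset G$ be finite. Choose a normal subgroup $H$ of finite index such that $H\cap B_n=\{e\}$ and $FRK$ injects into $G/H$. Then there is an $H$-fixed point $x\in\A^G$ that agrees with $y$ on $FRK$. For $i\leq n$, the graph on $G/H$ defined by $B_i\setminus\{e\}$ has no loops and has degree less than $|B_i|$. Coloring it greedily gives an $H$-fixed point $c_i\in\Col_i$. Choose $c_i$ arbitrarily for $i>n$. Then $\psi(x,c)\in Y$ is fixed by $H$. Since $x$ has no defects in $FR$, this point agrees with $y$ on $F$.
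\end{proof}

\section{Proof of Theorem \ref{Thm:Free}} \label{Sect:Free}

Let $G$ be a free group of finite rank, viewed as the vertex set of its Cayley tree, with graph distance $d$. Let $Y\subset\A^G$ be a nonempty strongly irreducible SFT. Let $K$ be a ball about $e$ whose radius $r\geq1$ is large enough to witness both properties. By Section~\ref{Sect:RemoveColors}, it is enough to prove the conclusion of Proposition~\ref{Prop:Correction} for an arbitrary subshift $X$ and homomorphism $w:X\to\A^G$.

Give each site $g$ a label $\ell_g\in\Lang(Y)$ of shape $gK$. Initially, $\ell_g=w(gK)$ if $g\notin D(w)$, and otherwise $\ell_g$ is the translate by $g$ of a fixed pattern in $\Lang(Y)$ of shape $K$. Call an edge $\{g,h\}$ \emph{good} if $\ell_g$ and $\ell_h$ agree on $gK\cap hK$, and \emph{bad} otherwise.

\begin{lemma} \label{Lemma:Splice}
If all edges of a finite subtree $T$ are good, then some point of $Y$ extends $\ell_u$ for every $u\in T$.
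\end{lemma}

\begin{proof}
We use induction on $|T|$, the case of one vertex being clear. Let $h$ be a leaf of $T$ with neighbor $g\in T$. Take $y\in Y$ extending the labels on $T\setminus\{h\}$, and $y'\in Y$ extending $\ell_h$. The edge $\{g,h\}$ divides $G$ into two sides. Let $y''$ equal $y$ on the side of $g$ and $y'$ on the side of $h$. A ball $uK$ centered on one side meets the other side only within $gK\cap hK$, where $y$ and $y'$ agree. So $y''(uK)=y(uK)$ for $u$ on the side of $g$, and $y''(uK)=y'(uK)$ for $u$ on the side of $h$. Hence $y''$ lies in $Y$ and extends all the labels on $T$.
\end{proof}

We now show how to mend a bad edge $\{g,h\}$. Let $T$ be the subtree of sites $u$ with $d(u,h)\leq3r+1$ that are joined to $g$ by a path of good edges. Then $g\in T$ and $h\notin T$. By Lemma~\ref{Lemma:Splice}, some $y\in Y$ extends the labels on $T$. By strong irreducibility, some $z\in Y$ extends $\ell_h$ and agrees with $y$ outside $hK^2$. Replace $\ell_u$ by $z(uK)$ for all $u\in T$.

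The edge $\{g,h\}$ is now good, and so are the edges of $T$. If an edge was good and has exactly one endpoint $u$ in $T$, then $d(u,h)=3r+1$. In that case $uK$ misses $hK^2$, so $\ell_u$ has not changed. Thus every good edge remains good.

This operation reads and changes only labels within distance $3r+1$ of $h$. Sweep through the edges, mending each one that is bad when its turn comes. At the end all edges are good. By Lemma~\ref{Lemma:Splice} the labels are then pairwise compatible, so their union is a local configuration without defects. This defines a continuous equivariant map $\psi:X\times\Col\to Y$. Only edges that were bad at the start are mended, and each of these has an endpoint in $D(w)$. So $\psi$ agrees with $w$ at all sites at distance greater than $3r+2$ from $D(w)$. This completes the proof. \qed

\end{document}
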